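\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Collapse Thresholds and Finite Bounce Sequences for Top-Hat Perturbations of Viscous Modified Chaplygin Gas in Einstein's Gravity and Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the fate of spherical top-hat overdensities of viscous modified Chaplygin gas, which have so far been studied numerically. In Einstein's gravity there is a unique critical overdensity. Above it the sphere collapses in finite time, and below it the density contrast decays to zero. We enclose this threshold between explicit bounds that coincide at zero viscosity. For the high-density regime we also obtain a closed-form viscous generalization of the linear collapse value $1.686$. In loop quantum cosmology we prove that, for any nonzero power-law Eckart viscosity, almost every sphere bounces finitely often and then enters de Sitter expansion. When the viscosity is proportional to $\sqrt\rho$, the number of bounces is fixed by a doubly exponential ladder of turnaround densities. We find its rate exactly, with an error bound uniform in the viscosity.
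\end{abstract}

\maketitle

\section{Introduction}

The late acceleration of the Universe \cite{SN} calls for a component with negative pressure, while the growth of structure calls for one that clusters. Unified dark fluids ask a single substance to do both. The Chaplygin gas \cite{Kamen} and its modified form \cite{MCG} are the standard examples, and bulk viscosity \cite{Eckart} is often added as a second source of negative pressure. A basic test of such a fluid is whether its overdensities can collapse.

The usual tool is the top-hat model of Gunn and Gott \cite{Gunn}. Fernandes et al.\ \cite{Fern} applied it to the generalized Chaplygin gas, and Karbasi and Razmi \cite{Karb} to the modified gas. Li and Xu \cite{Li} included viscosity, and Caram\^es et al.\ \cite{Car} found that viscosity generally suppresses clustering. Debnath and Jamil \cite{DJ} treated the viscous modified Chaplygin gas (VMCG) in Einstein's gravity and in loop quantum cosmology (LQC). They considered the perturbed quantities to be beyond analytic reach and plotted them for one parameter set. Jawad and Iqbal \cite{JI} did the same for other Chaplygin fluids. Recently Yuwen et al.\ \cite{Yuwen} found in simulations that viscosity raises the threshold for primordial black holes. All these results rest on numerical integration. The exact top-hat thresholds known to us are inviscid, such as that of dust with a cosmological constant \cite{Lahav}.

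Several ideas that we use come from homogeneous cosmology. Phase-plane methods and exact solutions for viscous universes go back to Refs.~\cite{BK,Barrow}. Tolman \cite{Tolman} saw that entropy production enlarges the cycles of a closed universe. Barrow and D\c{a}browski \cite{BD} showed, with an entropy increase imposed in each cycle, that a positive cosmological constant then ends the oscillations. Scalar fields can produce similar growth \cite{Hyst}, whereas a bound inviscid dust ball pulsates forever in effective loop gravity \cite{Giesel}.

Here we replace the numerical study of Ref.~\cite{DJ} by a classification of the solutions. Section II proves the collapse threshold in Einstein's gravity, both for Eckart's law and for the prescription of Ref.~\cite{DJ}. Section III proves that the Tolman mechanism ends the LQC cycles for every power-law viscosity, and it counts these cycles for the viscosity law of Ref.~\cite{DJ}. Section IV collects the results.

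\section{Top-hat collapse of viscous modified Chaplygin gas in Einstein's gravity}

\subsection{Basic Equations}

We set $8\pi G=1$. The flat background has scale factor $a$ and obeys $H^2=\rho/3$ and $\dot\rho=-3H(\rho+p)$, with
\begin{equation}
p=p_d(\rho)-3\xi(\rho)H,\qquad p_d=A\rho-B\rho^{-\alpha},\qquad \xi=\xi_0\rho^{\nu}.
\end{equation}
We abbreviate
\begin{equation}
n=1+\alpha,\qquad \gamma=1+A,\qquad q=A+\tfrac13=\gamma-\tfrac23,\qquad b=\sqrt3\,\xi_0 ,
\end{equation}
and assume $n>0$, $q>0$, $b\ge0$ and, except in Sec.~II\,E, $B>0$. In this section $\nu\le\frac12$, with $b<\gamma$ if $\nu=\frac12$. Reference \cite{DJ} takes $\nu=\frac12$.

Put $\bar y=B\rho^{-n}$ and $\beta(y)=b\,(y/B)^{(1/2-\nu)/n}$. The function $\beta$ is nondecreasing, and it equals $b$ when $\nu=\frac12$. The ratio $w=p/\rho$ satisfies $1+w=\gamma-\bar y-\beta(\bar y)$, which vanishes at a single density $\rho_\Lambda$. We take a background with $\rho>\rho_\Lambda$, so that $\rho$ decreases to this de Sitter value. For $\nu=\frac12$ one has $\rho^n-\rho_\Lambda^n\propto a^{-3n(\gamma-b)}$.

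\subsection{Top-hat model}

A uniform sphere of radius $r$, density $\rho_c$ and expansion rate $h=\dot r/r$ obeys
\begin{equation}\label{th}
\dot\rho_c=-3h(\rho_c+p_c),\qquad \frac{\ddot r}{r}=-\frac16(\rho_c+3p_c).
\end{equation}
These are equivalent to the usual equations for $\delta=\rho_c/\rho-1$ and $\theta=3a(h-H)$. The viscous pressure in the sphere can be closed in two ways:
\begin{equation}
{\rm (E)}\quad p_c=p_d(\rho_c)-3\xi(\rho_c)h,\qquad\qquad {\rm (H)}\quad p_c=p_d(\rho_c)-3\xi(\rho_c)H .
\end{equation}
Closure (E) is Eckart's law, which involves the local expansion rate (compare Ref.~\cite{Car}). Closure (H) is the one contained in Eq.~(15) of Ref.~\cite{DJ}. We treat both.

For any $p_c$, Eqs.~(\ref{th}) have the first integral $h^2=\rho_c/3-K/r^2$. Only spheres with $K>0$ can turn around, and we restrict attention to them. Define
\begin{equation}
x=\frac{h}{\sqrt{\rho_c/3}}\in(-1,1),\qquad y=B\rho_c^{-n},\qquad u=1+w_c=1+\frac{p_c}{\rho_c},\qquad d\tau=\sqrt{\rho_c/3}\;dt .
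\end{equation}
With a prime for $d/d\tau$, Eqs.~(\ref{th}) become
\begin{equation}\label{sys}
x'=\left(1-\tfrac32u\right)(1-x^2),\qquad y'=3nxyu,\qquad u=\gamma-y-\beta(y)\chi ,
\end{equation}
where $\chi=x$ for (E) and $\chi=\sqrt{\rho/\rho_c}$ for (H). The standard initial data $\delta=\delta_i>0$, $\theta=0$ at time $t_i$ correspond to
\begin{equation}\label{data}
x_i=(1+\delta_i)^{-1/2},\qquad y_i=\bar y_i(1+\delta_i)^{-n}.
\end{equation}

We distinguish three fates.
\begin{itemize}
\item The sphere \emph{collapses} if it turns around once, after which $r\to0$ and $\delta\to\infty$ in finite time.
\item It is \emph{critical} if it expands forever while $h\to0$, $w_c\to-\frac13$ and $\rho_c$ tends to a positive constant.
\item It \emph{disperses} if it expands forever while $r\to\infty$, $\delta\to0$, $h-H\to0$ and $w_c\to-1$.
\end{itemize}

Our comparisons use one identity. Let $g(u)=1-2/(3u)$, and let $Y(y)>0$ satisfy $n\,d\ln Y/d\ln y=g(u_*(y))$ for some $u_*>0$. Since $[\ln(1-x^2)]'=(3u-2)x$, Eqs.~(\ref{sys}) give
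\begin{equation}\label{J}
J'=2x\,\frac{u-u_*}{u_*},\qquad\text{where}\quad J=\ln\frac{1-x^2}{Y(y)} .
\end{equation}

\subsection{The collapse threshold}

\begin{theorem}\label{T1}
Adopt closure {\rm (E)}. There is a continuous function $X(y)\in[0,1)$, strictly decreasing on $(0,q]$ and zero for $y\ge q$, such that an expanding sphere collapses if $x<X(y)$, is critical if $x=X(y)$, and disperses if $x>X(y)$.

Consequently each initial epoch has a unique threshold $\delta_E\in(0,\infty)$. The data (\ref{data}) collapse for $\delta_i>\delta_E$, are critical for $\delta_i=\delta_E$, and disperse for $\delta_i<\delta_E$. At fixed initial density, $\delta_E$ increases strictly with $\xi_0$.
\end{theorem}

\begin{proof}
\emph{The critical curve.} The system is autonomous. Its equilibrium $(x,y)=(0,q)$ is a saddle, because the Jacobian determinant there is $-3nq$. Let $W$ be the branch of its stable manifold that lies in $x>0$. Near the saddle $x'<0$ on $W$, so $u>\frac23$ there. At any point with $x>0$ and $u=\frac23$ we have $x'=0$ and $y'>0$, and hence
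\begin{equation}\label{cross}
u'=-\left(1+x\,d\beta/dy\right)y'<0 .
\end{equation}
Therefore $u>\frac23$ on all of $W$, and along $W$ the variable $x$ decreases while $y$ increases. Backward in time $y\to0$, since $y'/y\ge2nx$. Thus $W$ is a strictly decreasing graph $x=X(y)$ over $(0,q)$. The limit $X(0^+)$ is a zero of $(q-\beta(0)x)(1-x^2)$ with $\beta(0)x\le q$. It therefore equals $q/b$ if $\nu=\frac12$ and $b>q$, and equals $1$ otherwise.

\emph{Below the curve.} An orbit with $x>0$ cannot cross $W$. In the region $0<x<X(y)$ we have $u>\frac23$, so $x$ and $y$ are monotone. If $x$ stayed positive, the orbit would converge to the saddle, which only $W$ does. So it reaches $x=0$, at some $y<q$. From then on $x<0$, $y$ decreases and $\frac23<u\le\gamma+\beta(q)$. Hence $\dot r<0$ and $\ddot r<0$. Since $d\ln\rho_c/d\ln r=-3u$, the density is finite while $r>0$ and diverges when $r$ reaches zero, which happens in finite time.

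\emph{Above the curve.} Reaching $x=0$ requires $y<q$, and so requires passing through the region below $W$. Thus $x$ stays positive. The orbit cannot remain in $u\ge\frac23$, for it would again converge to the saddle. By (\ref{cross}) it eventually has $u<\frac23$ for good, so $x$ increases to a limit $x_\infty>0$. The function $\gamma-y-\beta(y)x_\infty$ is strictly decreasing and has one positive zero. The second equation in (\ref{sys}) drives $y$ to this zero, so $u\to0$. The first equation then forces $x_\infty=1$. Hence $\rho_c\to\rho_\Lambda$ and the sphere disperses.

\emph{The threshold.} As $\delta_i$ runs from $0$ to $\infty$, the quantity $x_i-X(y_i)$ decreases strictly from $1-X(\bar y_i)>0$ to $-X(0^+)<0$. This gives $\delta_E$.

Finally, apply (\ref{J}) with $Y=1-X^2$ and $u_*=\gamma-y-\beta X$. A sphere with larger $\xi_0$ has $u<u_*$ on the curve $J=0$, so it can cross this curve only toward $J<0$. If it starts at $\delta_i=\delta_E$, it enters $J<0$, and so do nearby data. These spheres never turn around, so the new threshold is strictly larger.
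\end{proof}

Integrating (\ref{sys}) along $W$ gives
\begin{equation}\label{int}
\ln\left[1-X(y)^2\right]=-\frac1n\int_y^q g\big(\gamma-v-\beta(v)X(v)\big)\,\frac{dv}{v},
\end{equation}
where the integrand is positive.

\subsection{Explicit bounds and the background closure}

Now take $\nu=\frac12$. For $\Gamma>\frac23$ define
\begin{equation}
Y_\Gamma(y)=\left[\frac94\left(\frac{y}{\Gamma-2/3}\right)^{3\Gamma-2}(\Gamma-y)^2\right]^{1/(3n\Gamma)},\qquad 0<y\le\Gamma-\tfrac23 .
\end{equation}
This function increases from $0$ to $1$ and satisfies $n\,d\ln Y_\Gamma/d\ln y=g(\Gamma-y)$. By monotonicity, the condition $1-x_i^2=Y_\Gamma(y_i)$ has a unique solution $\delta_i=\Delta(\Gamma)$ with $y_i<\Gamma-\frac23$. Written out, the condition is
\begin{equation}\label{Delta}
\Delta^{3n\Gamma}=\frac94\left(\frac{\bar y_i}{\Gamma-2/3}\right)^{3\Gamma-2}\left[\Gamma(1+\Delta)^n-\bar y_i\right]^2 .
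\end{equation}
For $n=\Gamma=1$ it is the familiar cubic for dust with a cosmological constant \cite{Lahav}.

\begin{theorem}\label{T2}
Let $\nu=\frac12$ and $b<q$. Then $\Delta(\gamma)\le\delta_E\le\Delta(\gamma-b)$. If also $\alpha\ge0$, closure {\rm (H)} has a unique threshold $\delta_H$ separating the same three fates, and
\begin{equation}\label{chain}
\Delta(\gamma)\le\delta_E\le\delta_H\le\Delta(\gamma-b).
\end{equation}
\end{theorem}

\begin{proof}
Since $g$ is increasing and $0\le X<1$, Eq.~(\ref{int}) gives
\begin{equation}\label{sandwich}
1-X^2\ge Y_\gamma\quad\text{on }(0,q],\qquad 1-X^2\le Y_{\gamma-b}\quad\text{on }(0,q-b].
\end{equation}
This proves the first claim. For (H) we may assume $b>0$, because the closures agree at $b=0$.

\emph{Ordering.} The background is itself a solution of (\ref{th}). For $\rho_c\ge\rho$ we have
\[
u\ge1+w>0,\qquad \tfrac13+\partial p_c/\partial\rho_c=q+\alpha y-\tfrac12b\chi>0 .
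\]
Take two solutions with $\rho\le\rho_c^{(1)}<\rho_c^{(2)}$ and $h^{(1)}=h^{(2)}$ at $t_i$. Put $U=\rho_c^{(2)}-\rho_c^{(1)}$ and $V=h^{(1)}-h^{(2)}$. Then
\begin{align}
\dot U&=-3h^{(2)}\left\langle1+\partial p_c/\partial\rho_c\right\rangle U+3(\rho_c+p_c)^{(1)}\,V,\label{U}\\
\dot V&=\tfrac12\left\langle\tfrac13+\partial p_c/\partial\rho_c\right\rangle U-\big(h^{(1)}+h^{(2)}\big)V,\label{V}
\end{align}
where the brackets denote averages between the two densities. The off-diagonal coefficients are positive, so $U,V>0$ for $t>t_i$. Taking the background as the first solution shows that every sphere keeps $\delta>0$ and $h<H$. Equivalently, $x<\chi<1$.

\emph{The three fates.} The function $u=\gamma-B\rho_c^{-n}-b\sqrt{\rho(t)/\rho_c}$ increases strictly with both $\rho_c$ and $t$. At a first zero of $h$ we have $u\ge\frac23$. Equality would give $\dot h=0$ and $\ddot h=-\frac12\rho_c\dot u<0$, contradicting $h>0$ just before. So $\dot h<0$ there. Afterwards $\rho_c$ and $u$ increase, $u$ stays below $\gamma$, and the sphere collapses as in Theorem \ref{T1}.

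Suppose instead that $h>0$ forever. Then $\rho_c$ decreases to a limit, and $h$ converges by the first integral. Let $u_\infty(\rho_c)$ be $u$ with $\rho(t)$ replaced by $\rho_\Lambda$. It increases strictly, vanishes at $\rho_\Lambda$, and equals $\frac23$ at one density $\rho_H>\rho_\Lambda$. If $r\to\infty$, the limit of $h$ is positive, so $u\to0$ and the sphere disperses. If $r$ is bounded, then $h\to0$ and $\dot h\to0$, so $\rho_c\to\rho_H$ and the sphere is critical.

\emph{Existence of the threshold.} The collapsing values of $\delta_i$ form an open set. This set contains every $\delta_i>\Delta(\gamma-b)$. To see this, use (\ref{J}) with $Y=Y_{\gamma-b}$. Initially $J=J_i>0$, and $J'\ge0$ during expansion because $\chi<1$. So $Y_{\gamma-b}(y)\le e^{-J_i}<1$, which keeps $y$ bounded away from $q-b$. Then $u-\frac23$ has a positive lower bound, and $x$ reaches zero.

The dispersing values also form an open set. Indeed, a sphere disperses exactly when it reaches a state with $h>0$ and $\rho_c<\rho_H$, since $u<u_\infty<\frac23$ and $\ddot r>0$ from then on. The background reaches such a state, so all small $\delta_i$ disperse. By connectedness some $\delta_i$ is critical.

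\emph{Uniqueness.} Suppose two values were critical. In (\ref{U}) and (\ref{V}) the diagonal coefficients would tend to zero and the others to positive limits. Then $d(UV)/dt>0$ at late times, contradicting $0<UV\to0$. So there is one critical value $\delta_H$, and $\delta_H\le\Delta(\gamma-b)$.

Finally, use (\ref{J}) with $Y=1-X^2$. On the curve $x=X(y)$ we have $u-u_*=b(x-\chi)<0$ for $t>t_i$. A sphere with $\delta_i<\delta_E$ therefore never enters $x<X(y)$ and never turns around. Hence $\delta_E\le\delta_H$.
\end{proof}

At $b=0$ the bounds coincide, so (\ref{Delta}) is the exact threshold of the inviscid gas.

The dependence on the initial redshift $z_i$ also follows. For $b<q$, put $\sigma=g(\gamma-b)/n$. By (\ref{sandwich}), $1-X=O(y^\sigma)$. The factor $g$ in (\ref{int}) is then $g(\gamma-b)+O(v+v^\sigma)$, so $(1-X^2)/y^\sigma$ has a positive limit as $y\to0$. For $b\ge q$ we use $X(0^+)=q/b$. Thus, as $z_i\to\infty$,
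\begin{equation}\label{scal}
\delta_E\sim{\rm const}\cdot(1+z_i)^{-3(q-b)}\quad(b<q),\qquad\quad \delta_E\to\frac{b^2}{q^2}-1\quad(q\le b<\gamma).
\end{equation}
For $b>q$ a finite overdensity is needed for collapse, however early the seed is placed.

Theorem \ref{T2} covers the values $A=0.9$, $\alpha=0.5$, $\xi_0=0.2$ of Ref.~\cite{DJ}. For the data (\ref{data}), the only finite late-time limits of $\delta$ are $0$ and the root of $(\gamma-b)(1+\delta)^{-n}+b(1+\delta)^{-1/2}=q$, which is $\delta\simeq0.40$. The behaviour reported there, $\delta\simeq1.8$ with $w_c\simeq0.9$ as $z\to-1$, is not among the possible outcomes.

\subsection{Exact solution in the high-density regime}

At high density the Chaplygin term is negligible. We therefore set $B=0$ and take closure (E) with $\nu=\frac12$ and $b<q$. Then $x'=-\frac32(q-bx)(1-x^2)$. Integrability of this kind is familiar in viscous cosmology \cite{Barrow}, and beta functions are known to describe inviscid collapse \cite{Obr}. Our aim is the linear collapse value. Put
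\begin{equation}
x=\frac{q+b-2qs}{q+b-2bs}\quad(0<s<1),\qquad m_\pm=\frac{\gamma\pm b}{2(q\pm b)} .
\end{equation}
Substitution gives $s'=3(q^2-b^2)s(1-s)/(q+b-2bs)$. From $r'=xr$ and $\rho_c=3K/[r^2(1-x^2)]$ we obtain
\begin{equation}
r\propto s^{m_--1/2}(1-s)^{m_+-1/2},\qquad t=T\,\mathcal B_s(m_-,m_+),
\end{equation}
where $T$ is a constant and $\mathcal B_s$ is the incomplete beta function. The growing mode shares its big bang with the background, for which $H=2/[3(\gamma-b)t]$. Using $\sqrt{\rho_c/3}=(s'\,dt/ds)^{-1}$, we find
\begin{equation}\label{exact}
\sqrt{1+\delta}=\left(1-\frac{2bs}{q+b}\right)\frac{m_-\,\mathcal B_s(m_-,m_+)}{s^{m_-}(1-s)^{m_+}} .
\end{equation}
For small $s$ this gives
\[
\delta\simeq2\left[\frac{m_-+m_+}{m_-+1}-\frac{2b}{q+b}\right]s,\qquad s\simeq\left(\frac{m_-t}{T}\right)^{1/m_-}.
\]
This power law is the linear growing mode. Evaluating it at the collapse time $t=T\mathcal B_1(m_-,m_+)$ yields
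\begin{equation}\label{dc}
\delta_{\rm lin}=\frac{12(q-b)(\gamma-2b)}{(q+b)(2+9q-9b)}\,\big[m_-\,\mathcal B_1(m_-,m_+)\big]^{1/m_-}.
\end{equation}
For $A=0$ its expansion is
\begin{equation}
\delta_{\rm lin}=\frac35\left(\frac{3\pi}2\right)^{2/3}\left[1-\left(\frac{73}{15}-\frac43\ln\frac{16}{3\pi}\right)b+O(b^2)\right]\simeq1.686\,(1-4.16\,b).
\end{equation}
A small viscosity thus lowers the linearly extrapolated value at collapse, although it raises the initial threshold of Theorem \ref{T1}.

\section{Top-hat collapse of viscous modified Chaplygin gas in Loop Quantum Cosmology}

\subsection{Basic Equations and the final state}

The effective Friedmann equation of LQC is $H^2=F(\rho)$, with $F(\rho)=\frac13\rho(1-\rho/\rho_1)$ and critical density $\rho_1$ \cite{APS}. As in Ref.~\cite{DJ}, we apply the resulting acceleration equation to the sphere:
\begin{equation}\label{lqc}
\dot\rho_c=-3h(\rho_c+p_c),\qquad \frac{\ddot r}{r}=F(\rho_c)-\frac12\left(1-\frac{2\rho_c}{\rho_1}\right)(\rho_c+p_c).
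\end{equation}
Subtracting the background reproduces Eq.~(28) of Ref.~\cite{DJ}, except that its term $9(1+\delta)c_e^2$ should read $3(1+\delta)c_e^2$, where $c_e^2=(p_c-p)/(\rho_c-\rho)$. We work directly with (\ref{lqc}), which has the first integral
\begin{equation}\label{first}
h^2=F(\rho_c)-K/r^2 .
\end{equation}

Let $\rho_B=(B/\gamma)^{1/n}$ be the density at which $\rho+p_d$ vanishes, and assume $\rho_B<\rho_1$. We consider all data with $K>0$ and $\rho_c>\rho_B$. These include every overdensity with $\theta=0$ on an expanding background with $\rho+p>0$ and $\rho<\rho_c<\rho_1/2$. Under closure (E), differentiation gives
\begin{equation}\label{Q}
\dot Q=9n\gamma\,\xi(\rho_c)\,\rho_c^{\alpha}\,h^2r^{3n\gamma}\ge0,\qquad\text{where}\quad Q=(\gamma\rho_c^n-B)\,r^{3n\gamma}.
\end{equation}
This expresses viscous entropy production.

\begin{theorem}\label{T3}
Adopt closure {\rm (E)}, with any $\xi_0>0$ and any real $\nu$. Every sphere exists for all future time, with $\rho_B<\rho_c<\rho_1$ and $r^2\ge12K/\rho_1$. A set of initial data of measure zero tends to static solutions. Every other sphere bounces finitely often and then tends to de Sitter expansion, with $r\to\infty$ and $w_c\to-1$. If $\nu\le\frac12$, these spheres also have $\delta\to0$.
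\end{theorem}

\begin{proof}
By (\ref{Q}), $Q$ stays positive, so $\rho_c>\rho_B$. The other bounds, together with $h^2<\rho_1/12$, follow from (\ref{first}). The orbit in the $(\rho_c,h)$ plane thus stays in a compact set on which the vector field is analytic, and it is global.

On $h=0$, the value of $\dot h$ is an analytic function of $\rho_c$. It is positive at $\rho_B$ and for $\rho_c\ge\rho_1/2$. So there are finitely many static solutions, and all have $\rho_c<\rho_1/2$.

Suppose $Q$ is bounded. Then (\ref{Q}) gives $\int h^2dt<\infty$. Since $\dot h$ and $\ddot h$ are bounded, Barbalat's lemma \cite{Khalil} gives $h\to0$ and $\dot h\to0$. The orbit therefore converges to a static solution. There the Jacobian has trace $\frac32\xi(1-2\rho_c/\rho_1)>0$, so one eigenvalue has positive real part. By the center-stable manifold theorem \cite{Shub}, the data converging to that solution lie in countably many $C^1$ curves. They have measure zero.

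Suppose $Q\to\infty$. Then $r\to\infty$. At any late zero of $h$ the value $F(\rho_c)=K/r^2$ is small, so $\rho_c>\rho_1/2$ and $\dot h>0$. There is thus at most one late zero, and $h>0$ eventually. Earlier zeros are finite in number by analyticity. At late times
\begin{equation}
\frac{d\rho_c}{d\ln r}=-3f(\rho_c)+O(1/r),\qquad f(\rho)=\rho+p_d(\rho)-3\xi(\rho)\sqrt{F(\rho)} .
\end{equation}
The function $f$ is analytic on $[\rho_B,\rho_1)$ and continuous at $\rho_1$, with $f(\rho_B)<0<f(\rho_1)$. It therefore has finitely many zeros. A level at which $f\neq0$ can be crossed in only one direction at late times. So $\rho_c$ converges, and its limit must be a zero of $f$. This is a de Sitter state.

For $\nu\le\frac12$, the function $f/\rho=\gamma-B\rho^{-n}-b\rho^{\nu-1/2}\sqrt{1-\rho/\rho_1}$ is strictly increasing. Its zero is then unique, and the background tends to it as well.
\end{proof}

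\subsection{The number of bounces}

We return to $\nu=\frac12$ and keep closure (E). Put
\begin{equation}
\zeta=\frac{\rho_c}{\rho_1},\qquad \epsilon=\frac{B}{\rho_1^{\,n}},\qquad k=\frac{3K}{\rho_cr^2}=1-\zeta-x^2 .
\end{equation}
The parameter $\epsilon$ compares the dark energy density with the Planck density, so it is extremely small. With $y=\epsilon\zeta^{-n}$ and $u=\gamma-y-bx$, Eqs.~(\ref{lqc}) become
\begin{equation}\label{sys2}
x'=\tfrac32u\zeta+\left(1-\tfrac32u\right)k,\qquad \zeta'=-3xu\zeta,\qquad k'=(3u-2)xk .
\end{equation}
Up to an additive constant, $2\ln Q/(3n\gamma)$ equals
\begin{equation}\label{S}
S=\frac q\gamma\ln\frac1\zeta-\ln k+\frac{2}{3n\gamma}\ln\left(1-\frac y\gamma\right),\qquad\text{with}\quad S'=\frac{2bx^2}{\gamma-y}.
\end{equation}

On the axis $x=0$ we have $x'=\phi(\zeta)\equiv1-\zeta-\frac32(\gamma-y)(1-2\zeta)$. The static solutions satisfy
\begin{equation}\label{static}
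\gamma-\epsilon\zeta^{-n}=\frac13+\frac1{3(1-2\zeta)},\qquad \zeta<\tfrac12 .
\end{equation}
The left side is strictly concave and the right side is convex. For small $\epsilon$ there are exactly two roots $\zeta_0<\zeta_f$, both simple, and both have $y<q$. As $\epsilon\to0$, we have $y(\zeta_0)\to q$ and $\zeta_f\to3q/(2+6q)$. The function $\phi$ is negative exactly between the roots. So the turnarounds form the segment $\Sigma=\{x=0,\ \zeta_0<\zeta<\zeta_f\}$. On the axis,
\begin{equation}
\zeta\frac{dS}{d\zeta}=\frac{2\phi}{3(\gamma-y)(1-\zeta)},
\end{equation}
so $S$ decreases with $\zeta$ along $\Sigma$. We write $S_0=S(0,\zeta_0)$.

\begin{theorem}\label{T4}
Fix $A$, $\alpha$ and $b_0\in(0,q)$. There are constants $\epsilon_0,C>0$, depending only on these, such that the following holds for all $0<\epsilon\le\epsilon_0$ and $0<b\le b_0$.

{\rm (i)} There is a sequence $\zeta_0<\zeta_1<\zeta_2<\dots\to\zeta_f$ with this property. A sphere that turns around at $\zeta\in(\zeta_{N-1},\zeta_N)$ then bounces exactly $N$ times and tends to de Sitter expansion with $\delta\to0$. A sphere that turns around at $\zeta_N$ bounces $N$ times and tends to the static solution $\zeta_0$.

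{\rm (ii)} For every $N$,
\begin{equation}\label{ladder}
\left|\ln\frac1{\zeta_N}-\lambda^{-N}\ln\frac1{\zeta_0}\right|\le C,\qquad \lambda=\frac{(q+b)(\gamma-b)}{(q-b)(\gamma+b)}>1 .
\end{equation}

{\rm (iii)} If the value $S$ at a turnaround exceeds $C$, the number $N$ of later bounces satisfies
\begin{equation}\label{count}
\frac{S}{S+C}\,\frac{\ln(S_0/S)}{\ln\lambda}\;\le\;N\;\le\;1+\frac{S}{S-C}\,\frac{\ln(S_0/S)}{\ln\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Equilibria.} At a static solution the Jacobian has trace $\frac32b(1-2\zeta)$ and determinant $3u\zeta\,d\phi/d\zeta$. So $\zeta_0$ is a saddle. At $\zeta_f$ the determinant does not depend on $b$ and tends to $\frac92\gamma q$ as $\epsilon\to0$, while the trace lies in $(0,\frac32q)$. So $\zeta_f$ is a repelling focus for small $\epsilon$. The de Sitter point has $k=u=0$ and $x>0$. In the coordinates $(\zeta,k)$ its Jacobian is triangular, with diagonal entries $-3x\zeta\,\partial u/\partial\zeta<0$ and $-2x<0$. It is a sink.

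\emph{The return map.} Let $\mathcal R=\{\zeta>\zeta_0,\ S<S_0\}$, which contains $\Sigma$. On the line $\zeta=\zeta_0$ we have $S\ge S_0$, and $S\to\infty$ as $k\to0$. So $\mathcal R$ is invariant backward in time, and its closure is compact in $k>0$. By LaSalle's principle \cite{Khalil} and (\ref{S}), backward orbits in $\mathcal R$ converge to an equilibrium. This must be the focus, because $S<S_0$. They spiral into it.

Each turnaround $\zeta\in\Sigma$ therefore has a preceding turnaround $P(\zeta)\in\Sigma$. The map $P$ is continuous and injective. Since $S$ increases strictly along nonconstant orbits, $\zeta<P(\zeta)<\zeta_f$. Hence $P$ is increasing, and its image is $(\zeta_1,\zeta_f)$ with $\zeta_1=P(\zeta_0^+)$.

After a turnaround, $\zeta$ increases while $x<0$. By Theorem \ref{T3} the contraction must end, and it can do so only at a bounce with $\zeta>\zeta_f$. The next zero of $x$, if there is one, lies on $\Sigma$. Thus the points of $(\zeta_0,\zeta_1]$ are exactly those that bounce once and never turn around again.

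One stable branch of the saddle lies in the backward invariant set $\{\zeta<\zeta_0,\ S<S_0\}$ and misses $\Sigma$. The other lies in $\mathcal R$. Its last crossing of $\Sigma$ is not in the image of $P$, so it belongs to $(\zeta_0,\zeta_1]$. By Theorem \ref{T3}, all other points of this interval tend to the sink. The points that reach the sink after a single bounce form an open set, and this set cannot contain $\zeta_1$, which is a limit of returning points. So the last crossing is $\zeta_1$.

Define $\zeta_{j+1}=P(\zeta_j)$ for $j\ge1$. These points tend to the focus, and $P$ maps $(\zeta_{j-1},\zeta_j)$ onto $(\zeta_j,\zeta_{j+1})$. This proves (i).

\emph{Growth in one cycle.} From now on all $O$-constants depend only on $A$, $\alpha$ and $b_0$. Consider a cycle that starts at the turnaround $\zeta^-=P(\zeta^+)$, bounces at $\zeta_b\in(\zeta_f,1)$ and ends at the turnaround $\zeta^+$. It lies in $\mathcal R$, so $y<q$ throughout.

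We claim that $u>\frac23$ on the whole cycle. This is immediate for $x\le0$. At a point with $x>0$ and $u=\frac23$ we have $x'=\zeta>0$ and $y'>0$, so $u'<0$. The level $\frac23$ could therefore never be recrossed during the expansion. Since $u>\frac23$ at the final turnaround, the claim follows.

So $\zeta$ is monotone on each half of the cycle. By (\ref{sys2}) and (\ref{S}), the gain of $S$ on a half is
\begin{equation}\label{gain}
b\int_{\zeta^\mp}^{\zeta_b}\frac{2|x|}{3(\gamma-y)(\gamma-y\pm b|x|)}\,d\ln\zeta ,
\end{equation}
with the upper signs for contraction. The quantities $\gamma-y$, $u$ and $\gamma\pm b$ all exceed $\frac23$, and $1-|x|\le k+\zeta$. The integrand is therefore
\[
\frac{2}{3\gamma(\gamma\pm b)}+O(y+\zeta+k).
\]
We have $\int y\,d\ln\zeta\le q/n$ and $\int\zeta\,d\ln\zeta\le1$. To bound the last error term, note that $dk/d\ln\zeta=-g(u)k$ and put $c=(q-b_0)/2$. Where $y\le c$ we have $u\ge\frac23+c$, so this part contributes at most $1/g(\frac23+c)$ to $\int k\,d\ln\zeta$. The remaining part has length at most $n^{-1}\ln(q/c)$ in $\ln\zeta$, and $k<1$. Thus $\int k\,d\ln\zeta=O(1)$.

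Also $\ln\zeta_b=O(1)$, and at a turnaround (\ref{S}) gives
\begin{equation}\label{SL}
S=\frac q\gamma\ln\frac1\zeta+O(1).
\end{equation}
Let $S^\pm$ be the values of $S$ at $\zeta^\pm$. Adding the two gains (\ref{gain}), we find
\begin{equation}
S^+-S^-=\frac{2b}{3q}\left(\frac{S^-}{\gamma+b}+\frac{S^+}{\gamma-b}\right)+O(b).
\end{equation}
Because $3q+2=3\gamma$, this rearranges to $S^+=\lambda S^-+O(b)$. Moreover $\lambda-1=4b/[3(q-b)(\gamma+b)]$. Hence there is a constant $C_1$ such that
\begin{equation}\label{step}
\lambda(S^--C_1)\le S^+-C_1,\qquad S^++C_1\le\lambda(S^-+C_1).
\end{equation}
By continuity these inequalities persist as $\zeta^+\to\zeta_0$.

\emph{Iteration.} Write $S_j=S(0,\zeta_j)$. Iterating (\ref{step}) gives
\begin{equation}
\lambda^j(S_j-C_1)\le S_0-C_1,\qquad S_0+C_1\le\lambda^j(S_j+C_1).
\end{equation}
Thus $|S_j-\lambda^{-j}S_0|\le C_1$, and (ii) follows from (\ref{SL}). A sphere with $N$ bounces has $S_N\le S<S_{N-1}$. For $S>C_1$ this implies
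\begin{equation}
\int_S^{S_0}\frac{dv}{v+C_1}\le N\ln\lambda\le\ln\lambda+\int_S^{S_0}\frac{dv}{v-C_1}.
\end{equation}
Bounding $v/(v\pm C_1)$ by its value at $v=S$, and taking $C\ge C_1$, gives (iii).
\end{proof}

Equation (\ref{ladder}) says that $\zeta_N$ equals $\zeta_0^{\,\lambda^{-N}}$ within a fixed factor. The rate $\lambda$ is independent of $B$, $\alpha$ and $\rho_1$, and for $A=0$ it is $1+4\sqrt3\,\xi_0+O(\xi_0^2)$. At fixed viscosity and fixed small turnaround value $\zeta$, the number of bounces grows only as $\ln\ln(1/\epsilon)/\ln\lambda$ when $\epsilon\to0$. At $b=0$, by contrast, $S$ is conserved and the orbits in $\mathcal R$ are closed. This is the eternal pulsation known for dust \cite{Giesel}.

\subsection{The background closure}

In Einstein's gravity the two closures give the same three fates. In LQC they give opposite answers.

\begin{theorem}\label{T5}
Adopt closure {\rm (H)} with $\nu=\frac12$ and $b>0$, on an expanding background with $\rho<\rho_1/2$ and $\rho+p>0$. Suppose that $h=0$ and $\dot h<0$ at time $t_0$, at radius $r_t$ and density $\rho_t\ge\rho(t_0)$. Then $\rho_t<\rho_c<\rho_1$ and $r<r_t$ for all $t>t_0$.
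\end{theorem}

\begin{proof}
Here $\dot H<0$. Write $\rho_c+p_c=e(\rho_c,t)$, where $e(v,t)=v\,[\gamma-Bv^{-n}-3\xi_0H(t)v^{-1/2}]$. The bracket increases strictly with $v$ and with $t$, and it is positive at the background density. So $e>0$ for $v\ge\rho_t$ and $t\ge t_0$. In particular $\rho_c>\rho_t$ just after $t_0$. As long as this holds,
\begin{equation}
\frac{d}{dt}\left[\ln\frac r{r_t}+\int_{\rho_t}^{\rho_c}\frac{dv}{3e(v,t)}\right]=-\int_{\rho_t}^{\rho_c}\frac{\partial_te}{3e^2}\,dv<0 ,
\end{equation}
so $r<r_t$. At a first return to $\rho_c=\rho_t$ we would still have $r<r_t$. Equation (\ref{first}) would then give $h^2=K/r_t^2-K/r^2<0$, which is impossible. The bound $\rho_c<\rho_1$ also follows from (\ref{first}), and the solution is global.
\end{proof}

Under (H), the viscous heating rate per unit volume is $9\xi Hh$, which is negative whenever the sphere contracts. The permanently bound objects of Theorem \ref{T5} thus rely on a violation of the second law. Under (E) the rate is $9\xi h^2\ge0$, and almost every bound sphere eventually escapes.

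\section{Conclusions}

We have determined the long-time behaviour of VMCG top-hat overdensities without numerical integration. The results are as follows.

\medskip
$\bullet$ \emph{Einstein's gravity}: A single critical overdensity separates finite-time collapse from complete dispersal. With Eckart's law this holds for all $\nu\le\frac12$, and the threshold increases with the viscosity. For $\nu=\frac12$, $\alpha\ge0$ and $b<q$, it also holds for the closure of Ref.~\cite{DJ}, and both thresholds obey the explicit bounds (\ref{chain}). The redshift dependence of the Eckart threshold changes character at $\xi_0=(1+3A)/(3\sqrt3)$, as shown in (\ref{scal}). For $B=0$ the nonlinear contrast and the linear collapse value are given exactly by (\ref{exact}) and (\ref{dc}).

\medskip
$\bullet$ \emph{LQC}: With Eckart's law no sphere becomes singular. For any nonzero power-law viscosity, almost every sphere reaches de Sitter expansion after finitely many bounces. For $\nu=\frac12$, $b<q$ and small $\epsilon$, the number of bounces is set by the ladder (\ref{ladder}) and is estimated uniformly in (\ref{count}). With the closure of Ref.~\cite{DJ}, an overdense sphere that has turned around remains bound forever.

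\medskip
These are theorems about the top-hat equations. Like the earlier top-hat studies, they omit pressure and viscous gradients, shocks and virialization. They also use first-order viscosity and, in LQC, the homogeneous effective equation. Whether the finite ladder survives in an inhomogeneous and causal treatment remains open.

\end{document}
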